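\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\mC}{\mathcal C}\newcommand{\mP}{\mathcal P}\newcommand{\mA}{\mathcal A}
\newcommand{\mU}{\mathcal U}\newcommand{\mW}{\mathcal W}\newcommand{\mD}{\mathcal D}
\newcommand{\sE}{\mathsf E}\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\HS}{\mathrm{HS}}\newcommand{\TV}{\mathrm{TV}}\newcommand{\ve}{\varepsilon}
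\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}

\title{Uniform spectral gap for projective processes\\ of linear SPDEs with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the projective process of the linear SPDE $du=-\nu(-\Delta)^au\,dt+dW\,u$ on $\TT^d$, where $W$ is an $m\times m$ matrix of independent, spatially homogeneous Wiener processes of trace class. For every $a>0$ we show that superexponential decay has probability zero. If the graph along which the noise couples Fourier modes is connected, then the projective process is uniquely ergodic and the top Lyapunov exponent is simple. We also prove a spectral gap in total variation, in every dimension and uniformly over all initial data. It holds for all $a>0$ if the spectrum of the noise has a polynomial lower bound. For systems ($m\ge2$) driven by finitely many Brownian motions with a connected graph, it holds if and only if $a>1/2$. The theorem of Hairer and Rosati required $a\ge1$, $a>d/2$ and two-sided power law bounds on all modes.
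\end{abstract}

\tableofcontents

\section{Introduction}

Fix $d,m\ge1$, $a>0$ and $\nu^1,\dots,\nu^m>0$, and let $u\colon[0,\infty)\times\TT^d\to\RR^m$ solve the It\^o equation
\begin{equation}\label{e:main}
du^\alpha=-\nu^\alpha(-\Delta)^au^\alpha\,dt+\sum_{\beta=1}^m u^\beta\,dW^\alpha_\beta\;,\qquad\alpha=1,\dots,m\;.
\end{equation}
The $W^\alpha_\beta$ are independent Wiener processes, each homogeneous in space. We are interested in the growth rate of $\|u_t\|$ and in the \emph{projective process} $[u_t]$, the line spanned by $u_t$. Without noise, every eigenfunction is an equilibrium of $[u_t]$ and the growth rates are unbounded from below. The question is how much noise it takes to leave one growth rate and one equilibrium.

Hairer and Rosati \cite{HR} gave the first answer that does not use order preservation. For $a\ge1$ and regular noise, they built a Lyapunov functional from the spectral median of $u_t$ and deduced a lower bound on the growth rates. This step assumes a high-frequency instability, which they verified for a class of noises with independent entries. Their spectral gap needs more: $a>d/2$, and a noise spectrum bounded above and below by the same power law. In particular it excludes the Laplacian when $d\ge2$. They expect these assumptions to be far from optimal, and they point to $a=1/2$ as the natural limit of their analysis.

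The median method was extended in \cite{HPRY} to linear equations driven by the 2D stochastic Navier--Stokes flow. Unique ergodicity in that setting was then proved in \cite{LLL,PR}, without a rate. All three works force every Fourier mode with a power law. For transport noise with finitely many modes, Stacy \cite{St} obtained lower bounds on the exponents that are uniform in the diffusivity, extending a result of Chemnitz and Chemnitz. These works concern other equations. We know of no earlier spectral gap for the projective process of \eqref{e:main} beyond \cite{HR}.

We prove that $[u_t]$ converges exponentially fast in total variation, in every dimension and uniformly over all initial data, in two regimes (Theorem~\ref{t:gap}). The first contains the setting of the spectral gap in \cite{HR}, and has no restriction on $a$ and no upper power law. In the second, the equation is driven by finitely many Brownian motions; for $m=2$, as few as $2d+1$ suffice. For systems in this regime our conditions are necessary and sufficient (Corollary~\ref{c:iff}). Lower bounds on the exponents and unique ergodicity hold much more generally (Theorems~\ref{t:lower} and~\ref{t:uniq}).

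The main tool is a small ball estimate on Wiener space, which turns lower bounds on second moments into lower bounds that hold with high probability. It replaces the analysis of the median, since second moments are explicit. It is in the spirit of \cite{CW,NSV}, and is proved by complexifying the Gaussian rotation of Maurey and Pisier \cite{Pi}. Analyticity in the noise is used in a qualitative way in \cite{PR}. For uniqueness we follow the strategy of Furstenberg and Guivarc'h--Raugi \cite{GR}, through Ledrappier's invariance principle.

For the spectral gap we apply the regularised control of Hairer and Mattingly \cite{HM} on time intervals of summable length, in the manner of Lebeau and Robbiano \cite{LR}. Two solutions then meet in finite time, and not only asymptotically. This requires a version of Norris' lemma \cite{No} whose loss is almost exponential, rather than doubly exponential, in the number of brackets. That version also comes from the small ball estimate. See \cite{LX1,LX2} for recent work relating controllability and observability to Feller properties.

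\subsection*{Notations}
The torus $\TT^d=\RR^d/2\pi\ZZ^d$ carries the normalised Lebesgue measure, and $e_k(x)=e^{ik\cdot x}$. We write $H=L^2(\TT^d;\RR^m)$, with norm $\|\cdot\|$, unit sphere $S$ and projective space $\mathbf P$. The metric on $\mathbf P$ is $\dist([u],[v])=\min_\pm\|u\pm v\|$ for $u,v\in S$, and $\mW$ is the associated Wasserstein distance. Measures on $\mathbf P$ are identified with symmetric measures on $S$, and $\|\mu-\mu'\|_\TV=\sup_{\mathcal E}|\mu(\mathcal E)-\mu'(\mathcal E)|$.

Fourier modes are indexed by $\bV=\{1,\dots,m\}\times\ZZ^d$. The operator $A$ multiplies the mode $(\alpha,k)$ by $\zeta(\alpha,k)=\nu^\alpha|k|^{2a}$, and $\nu_*=\min_\alpha\nu^\alpha$. The projections on $\{\zeta\le E\}$ and $\{|k|\le R\}$ are $\Pi_E$ and $P_R$. In particular $\Pi_0u\in\RR^m$ is the mean of $u$. Matrix units are denoted by $\sE_{\alpha\beta}$. Constants $c,C>0$ may depend on the equation and may change from line to line.

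\section{Preliminaries and main results}

Throughout, $W^\alpha_\beta$ has spatial covariance $\sum_l\Gamma^\alpha_{\beta,l}e_l(x-y)$, where
\[
\Gamma^\alpha_{\beta,l}=\Gamma^\alpha_{\beta,-l}\ge0\;,\qquad\gamma=\sum_{\alpha,\beta,l}\Gamma^\alpha_{\beta,l}<\infty\;.
\]
No further regularity is assumed. With independent real Brownian motions $B=(B^j)_{j\ge1}$, the equation reads
\[
du=-Au\,dt+\sum_j\sigma_ju\,dB^j\;,\qquad\sum_j\|\sigma_ju\|^2\le\gamma\|u\|^2\;.
\]
The $\sigma_j$ are the non-zero operators among $(2\Gamma^\alpha_{\beta,l})^{1/2}\sE_{\alpha\beta}\cos(l\cdot x)$ and $(2\Gamma^\alpha_{\beta,l})^{1/2}\sE_{\alpha\beta}\sin(l\cdot x)$, for each pair $\pm l\ne0$, and $(\Gamma^\alpha_{\beta,0})^{1/2}\sE_{\alpha\beta}$. We write $\Phi_{s,t}$ for the solution operator and $\Phi_t=\Phi_{0,t}$. Section~\ref{s:basic} shows that $\Phi_t$ is Hilbert--Schmidt for $t>0$ and that solutions with $u_0\neq0$ never vanish. Hence $\pi_t=u_t/\|u_t\|$ is well defined, and we denote by $\mP_t$ the Markov semigroup of $[u_t]$. Initial data are deterministic unless stated otherwise.

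\subsection{Formula for the growth rate}
Set $\Lambda(\pi)=\langle\pi,A\pi\rangle$ and $\mathfrak b(\pi)=\sum_j\big(\frac12\|\sigma_j\pi\|^2-\langle\pi,\sigma_j\pi\rangle^2\big)$. It\^o's formula gives
\begin{equation}\label{e:ito}
\log\frac{\|u_t\|}{\|u_0\|}=\int_0^t(\mathfrak b-\Lambda)(\pi_s)\,ds+M_t\;,\qquad|\mathfrak b|\le\gamma\;,
\end{equation}
where $M$ is a continuous martingale with $d\langle M\rangle_t\le\gamma\,dt$.

\subsection{The Fourier graph}
Draw an edge of weight $\Gamma^\alpha_{\beta,l}$ from $(\beta,k)$ to $(\alpha,k+l)$ whenever this weight is positive. We call $(\beta,\alpha,l)$ the \emph{step} of the edge. Second moments are sums over paths in this graph (see Section~\ref{s:basic}):
\begin{equation}\label{e:paths}
\begin{gathered}
\EE|\hat u_t(v)|^2=\sum_{v'\in\bV}p_t(v',v)|\hat u_0(v')|^2\;,\\
p_t(v',v)=\sum_{v'=v_0\to\dots\to v_n=v}\Big(\prod\text{weights}\Big)\int_{s_0+\dots+s_n=t}e^{-2\sum_is_i\zeta(v_i)}\,ds\;,
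\end{gathered}
\end{equation}
with $s_i\ge0$. The paths of length $n$ account for the $n$-th Wiener chaos of $u_t$.

\begin{definition}
The noise is \emph{connected} if there is a directed path from any vertex to any other. It has \emph{finitely many modes} if only finitely many $\Gamma^\alpha_{\beta,l}$ are non-zero.
\end{definition}

For $m=1$, connectedness means that $\{l:\Gamma_l>0\}$ generates $\ZZ^d$. For $m=2$, it suffices that $\Gamma^1_{2,0}>0$ and $\Gamma^2_{1,\mathbf e_i}>0$ for the standard basis $\mathbf e_1,\dots,\mathbf e_d$.

\subsection{Main results}

\subsubsection{Lower bounds on Lyapunov exponents}

\begin{theorem}\label{t:lower}
Let $a>0$. For every $u_0\ne0$ there is $C(u_0)<\infty$ such that almost surely
\[
\liminf_{t\to\infty}t^{-1}\log\|u_t\|\ge-C(u_0)\;.
\]
The constant can be chosen independently of $u_0$ if and only if there is a finite subset of $\bV$ that can be reached from every vertex.
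\end{theorem}

The geometric condition of \cite{HR} lets one decrease a large $|k|$ by a fixed amount in one step, so it is a special case of this criterion. The proof is in Section~\ref{s:rec}.

\subsubsection{Uniqueness of the invariant measure}

\begin{theorem}\label{t:uniq}
Let $a>0$ and let the noise be connected. Then $\mP_t$ has a unique invariant probability measure $\mu$. It satisfies $\int\Lambda\,d\mu<\infty$ and gives no mass to any proper closed subspace. The top Lyapunov exponent $\lambda$ is simple, and there is $\lambda'<\lambda$ such that, for all non-zero $u_0,u_0'$, almost surely
\[
\lim_{t\to\infty}\frac1t\log\|u_t\|=\lambda=\int(\mathfrak b-\Lambda)\,d\mu\;,\qquad
\limsup_{t\to\infty}\frac1t\log\dist([u_t],[u_t'])\le\lambda'-\lambda\;.
\]
In particular $\mP_t([u],\cdot)\to\mu$ weakly for every $[u]\in\mathbf P$.
\end{theorem}

The proof is in Section~\ref{s:uniq}. Whether the convergence is uniform depends on $a$.

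\begin{proposition}\label{p:thr}
Let the noise be connected. If $a>1/2$, then $\sup_{[u]}\mW(\mP_t([u],\cdot),\mu)\to0$ as $t\to\infty$. If $a\le1/2$ and there are finitely many modes, then this supremum is at least $1$ for every $t$, and $\sup_{[u]}\|\mP_t([u],\cdot)-\mu\|_\TV=1$.
\end{proposition}

\subsubsection{The spectral gap}

\begin{assumption}\label{a:gap}
One of the following holds.
\begin{itemize}
\item[(N)] We have $a>0$, and $\Gamma^\alpha_{\beta,l}\ge c(1+|l|)^{-C}$ for some $c,C>0$ and all $\alpha,\beta,l$.
\item[(F)] We have $a>1/2$, and the noise is connected and has finitely many modes. If $m=1$, we assume in addition that $a$ is an integer and that $\Gamma_l>0$ for $l=\mathbf e_1,\dots,\mathbf e_d$ and for $l=\mathbf 1=(1,\dots,1)$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{t:gap}
Under Assumption~\ref{a:gap} there are $c,C>0$ such that
\begin{equation}\label{e:gap}
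\sup_{[u]\in\mathbf P}\|\mP_t([u],\cdot)-\mu\|_\TV\le Ce^{-ct}\;,\qquad t\ge0\;.
\end{equation}
\end{theorem}

Proposition~\ref{p:thr} and Theorem~\ref{t:gap} are proved in Sections~\ref{s:gap} and~\ref{s:obs}.

\begin{corollary}\label{c:iff}
Let $m\ge2$ and let the noise have finitely many modes. Then \eqref{e:gap} holds, with a measure $\mu$ that is not carried by a proper closed subspace, if and only if the noise is connected and $a>1/2$.
\end{corollary}

\begin{proof}
Only the necessity of connectedness remains to be shown. If the noise is not connected, then by translation invariance the set of vertices reachable from some $(\alpha,0)$ is proper. It is symmetric under $k\mapsto-k$, so it spans a proper closed invariant subspace of $H$. This subspace carries $\mu$.
\end{proof}

\begin{remark}\label{r:tensor}
For $m=1$, connectedness alone does not give convergence in total variation. Take $a=1$, $d=2$ and force only $\pm\mathbf e_1,\pm\mathbf e_2$. Then $\Phi_t$ is the tensor product of two one-dimensional flows. Both are injective, by classical backward uniqueness after the substitution $u=e^Wv$. Hence $\Phi_t$ preserves the rank of $u(x_1,x_2)$ as a kernel. The measure $\mu$ lives on rank one, and is singular to $\mP_t([u],\cdot)$ for every $u$ of rank two. So the mode $\mathbf 1$ cannot be dropped from (F), and weak convergence cannot be upgraded in Theorem~\ref{t:uniq}.
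\end{remark}

\begin{remark}
We do not obtain a rate for the convergence in law when a connected noise satisfies neither (N) nor (F). We also do not treat correlations between the entries of $W$. These are allowed in the conditional existence theorem of \cite{HR}, but not in its spectral gap.
\end{remark}

\section{A small ball estimate}

Let $F$ be a square integrable functional of $B$ with values in a separable real Hilbert space, and let $F=\sum_nF_n$ be its chaos decomposition. Set
\[
\tn F^2=\sum_{n\ge0}(2\cosh20)^n\,\EE\|F_n\|^2\;.
\]
By \eqref{e:paths}, $\EE\|(u_t)_n\|^2\le(\gamma t)^n\|u_0\|^2/n!$. Hence $\tn{u_t}\le e^{Ct}\|u_0\|$.

\begin{lemma}\label{l:sb}
There is a universal $C$ with the following property. If $D\ge3$ and $0<\tn F\le e^D\|F\|_{L^2}$, then
\[
\PP\big(\|F\|\le e^{-Cs(D+s)}\|F\|_{L^2}\big)\le e^{-s}\qquad\text{for all }s\ge\log D\;.
\]
In particular $F\neq0$ almost surely.
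\end{lemma}

We use two classical facts. The first is Cartan's estimate \cite[Ch.~I, Thm~11]{Le}. If $f$ is holomorphic on $\{|z|<9\}$, with $f(0)=1$ and $|f|\le e^K$, then for $0<\eta\le1$
\begin{equation}\label{e:cartan}
\big|\{x\in[-\tfrac\pi2,\tfrac\pi2]:\log|f(x)|<-(4+\log(1/\eta))K\}\big|\le4\pi\eta\;.
\end{equation}
The second is Borell's reverse hypercontractivity \cite{Bo}, in the two-function form of \cite{MORSS} with exponents $1/2$ and $1-2\rho^2$. If $B'$ is an independent copy of $B$ and $0\le\rho\le1/2$, then for all measurable sets of paths $\mathcal E,\mathcal E'$,
\begin{equation}\label{e:borell}
\PP\big(\sqrt{1-\rho^2}B+\rho B'\in\mathcal E,\ B'\in\mathcal E'\big)\ge\PP(B\in\mathcal E)^2\,\PP(B\in\mathcal E')^{1+4\rho^2}\;.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:sb}]
Normalise $\|F\|_{L^2}=1$. Hypercontractivity gives $\|F\|_{L^4}\le Ce^D$. By the Paley--Zygmund inequality, the event $\mathcal E'=\{\|F(B')\|\ge1/2\}$ has probability at least $e^{-C_1D}$, for some universal $C_1\ge4$.

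For real $z$ let $g(z)=F(B\cos z+B'\sin z)$. Its $n$-th chaos is a trigonometric polynomial in $z$. At a complex point $z$, this polynomial has second moment
\[
(|\cos z|^2+|\sin z|^2)^n\,\EE\|F_n\|^2=\cosh(2\operatorname{Im}z)^n\,\EE\|F_n\|^2\;.
\]
By Cauchy's formula on the circle $|z-\pi/2|=10$, the function $g$ therefore has a holomorphic version, and $G=\sup_{|z-\pi/2|\le9}\|g(z)\|$ satisfies $\|G\|_{L^2}\le Ce^D$. Hence
\[
\PP\big(G>e^{C(D+s)}\mid\mathcal E'\big)\le e^{-2s-5}\;.
\]

Let $z_0=(C_1D)^{-1/2}$. On $\mathcal E'\cap\{G\le e^{C(D+s)}\}$ apply \eqref{e:cartan} to
\[
f(z)=\frac{\langle g(z+\pi/2),F(B')\rangle}{\|F(B')\|^2}\;,\qquad4\pi\eta=z_0e^{-2s-5}\;.
\]
Since $s\ge\log D$, we have $\log(1/\eta)\le Cs$. So for $\ve=e^{-Cs(D+s)}$ with $C$ large, the set $\{z\in[0,z_0]:\|g(z)\|\le\ve\}$ has measure at most $z_0e^{-2s-5}$. By Fubini's theorem there is $z\in[0,z_0]$ with
\[
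\PP(\|g(z)\|\le\ve\mid\mathcal E')\le e^{-2s-4}\;.
\]
With $\rho=\sin z$ we have $\PP(\mathcal E')^{4\rho^2}\ge e^{-4}$. So by \eqref{e:borell} the left-hand side is at least $e^{-4}\PP(\|F\|\le\ve)^2$.
\end{proof}

\section{Recurrence of low frequencies}\label{s:rec}

This section shows that $\pi_t$ keeps returning to low frequencies, and deduces Theorem~\ref{t:lower}. Define
\[
\mC_E=\{\pi\in S:\|\Pi_E\pi\|\ge1/2\}\;,\qquad\tau_E=\inf\{t\ge0:\pi_t\in\mC_E\}\;.
\]
The sets $\mC_E$ exhaust $S$, and $\Lambda\ge3E/4$ outside $\mC_E$.

Let $\bU\subset\bV$ be symmetric under $k\mapsto-k$ and such that no edge leaves it. It spans an invariant subspace $H_\bU$. We say that $\bU$ has \emph{exponent} $\kappa>0$ if
\begin{equation}\label{e:kappa}
\sum_vp_t(v',v)\ge e^{-C(E^\kappa+t)}\qquad\text{for all }E\ge1,\ t\ge1/E,\ v'\in\bU\text{ with }\zeta(v')\le E\;.
\end{equation}

\begin{proposition}\label{p:rec}
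Let $\bU$ have exponent $\kappa$. There are $C$ and $E_0$ such that, for all $\pi_0\in S\cap H_\bU$,
\[
\limsup_{t\to\infty}\frac1t\int_0^t\Lambda(\pi_s)\,ds\le C\ \text{ a.s.}\;,\qquad\limsup_{t\to\infty}\frac1t\int_0^t\EE\Lambda(\pi_s)\,ds\le C\;.
\]
If $\kappa<1$, then moreover $\PP(\tau_{E_0}>n)\le2^{-n}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $u_0\in\mC_E\cap H_\bU$ and $t\ge1/E$. By \eqref{e:paths} and \eqref{e:kappa}, Lemma~\ref{l:sb} applies to $u_t$ with $D=C(E^\kappa+t)$, and $\|u_t\|_{L^2}\ge e^{-D}$. Combined with \eqref{e:ito} and the Gaussian tail of $M_t$, this gives
\begin{equation}\label{e:loss}
\PP\Big(\int_0^t\Lambda(\pi_r)\,dr\ge Cs(E^\kappa+t+s)\Big)\le2e^{-s}\;,\qquad s\ge C\log(2+E+t)\;.
\end{equation}

\emph{Step 1: Descent.} Fix $0<\delta\le\min(1,\kappa)$, with $\kappa+\delta<1$ if $\kappa<1$. Take $t=E^{\kappa+\delta-1}$ and $s=E^{\delta/2}$. Then $s(E^\kappa+t+s)=o(Et)$ as $E\to\infty$, whereas the integral in \eqref{e:loss} is at least $3Et/8$ on $\{\tau_{E/2}>t\}$. So, for large $E$,
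\[
\PP(\tau_{E/2}>E^{\kappa+\delta-1})\le2\exp(-E^{\delta/2})\;.
\]
Apply this along the levels $2^nE_0$, with $E_0$ large, using the strong Markov property. For every $E\ge E_0$ and every initial condition in $\mC_E\cap H_\bU$ we obtain
\begin{equation}\label{e:desc}
\PP(\tau_{E_0}\le T(E))\ge1/2\;,\qquad T(E)=CE^\kappa\;.
\end{equation}
If $\kappa<1$ the times are summable, and we may take $T(E)=1$. This proves the last claim.

\emph{Step 2: Return times.} Fix $E$, let $\pi_0\in\mC_E\cap H_\bU$, and set $\tau=\inf\{t\ge1:\pi_t\in\mC_{E_0}\}$. For large $t$ use \eqref{e:loss} with $s=\log^2t$. Outside an event of probability $2e^{-\log^2t}$, we have $\int_0^t\Lambda\le Ct\log^2t$. In that case $\pi$ spends at least half of $[0,t]$ in $\mC_{E'}$, where $E'=C'\log^2t$.

Consider the successive visits to $\mC_{E'}$ after time $1$, waiting a time $T(E')$ after each one. At least $\lfloor t/3T(E')\rfloor$ of them occur before time $t$. By \eqref{e:desc}, each leads to $\mC_{E_0}$ with conditional probability at least $1/2$. Thus
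\[
\PP(\tau>t+T(E'))\le2e^{-\log^2t}+2^{-\lfloor t/3T(E')\rfloor}\;.
\]
Together with \eqref{e:loss}, this shows that $\int_0^\tau\Lambda(\pi_r)\,dr$ has a finite second moment, uniformly over $\mC_E\cap H_\bU$.

\emph{Step 3: Conclusion.} Cut the trajectory at the successive iterates of $\tau$, and let $I_n$ be the integral of $\Lambda$ over the $n$-th piece. Each piece lasts at least one unit of time, so $\int_0^t\Lambda\le\sum_{n\le t+1}I_n$. We have $\EE I_1<\infty$. For $n\ge2$, the conditional second moment of $I_n$ is bounded independently of $\pi_0$. Both bounds follow, the first by the strong law for martingales.
\end{proof}

\begin{lemma}\label{l:kappa}
Suppose that every $(\alpha,k)\in\bU$ is joined to a fixed finite set by a path of length at most $C(1+|k|)$, with steps from a fixed finite list. Then $\bU$ has exponent $\kappa$ for every $\kappa>1/(2a)$. This applies to $\bV$ whenever some finite set can be reached from every vertex. Under \textup{(N)}, $\bV$ has exponent $\kappa$ for every $\kappa>0$.
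\end{lemma}

\begin{proof}
If $\zeta(v')\le E$, the path has length $n\le CE^{1/2a}$ and stays in $\{\zeta\le CE\}$. Keep only this path in \eqref{e:paths}, and restrict to $s_0,\dots,s_{n-1}\le1/(nE)$. This gives the lower bound $(c/nE)^ne^{-C-Ct}$. Under (N), use instead the single edge from $(\alpha,k)$ to $(\alpha,0)$, whose weight is at least $cE^{-C}$.

For the middle claim, let $G_\alpha$ be the set of $g$ such that $(\alpha,0)$ is joined to $(\alpha,g)$. It is closed under addition, and it is symmetric because $\Gamma$ is even. So it is a subgroup of $\ZZ^d$. Fix a path for each element of a basis and for its negative. Then
\begin{equation}\label{e:G}
\text{$(\alpha,k)$ is joined to $(\alpha,k+g)$ in $C|g|$ steps from a finite list, for all $g\in G_\alpha$.}
\end{equation}
Call two indices equivalent if each can be reached from the other, ignoring frequencies. From any index, a fixed path leads to an index $\alpha$ whose class has no exit. A path from $(\alpha,k)$ to the given finite set can be prolonged back to the index $\alpha$ by one of finitely many fixed paths. Hence a finite set meets every coset of $G_\alpha$, and \eqref{e:G} concludes the proof.
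\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
If a finite set can be reached from every vertex, the uniform bound follows from Lemma~\ref{l:kappa}, Proposition~\ref{p:rec} and \eqref{e:ito}. Otherwise, for every $E$ there is a vertex $(\alpha,k)$ from which $\{\zeta\le E\}$ cannot be reached. The solution started from $\cos(k\cdot x)$ in component $\alpha$ then has growth rate at most $\gamma-E$.

Now take any noise and any $u_0\ne0$. Choose a class of indices on which $u_0$ does not vanish, such that $u_0$ vanishes on all other classes leading to it. The components in this class solve a closed equation of the form \eqref{e:main}, so we may assume that there is only one class. Every edge then lies on a cycle: return to the initial index, and undo the displacement using the group $G_\alpha$.

Pick $v_0$ with $\hat u_0(v_0)\neq0$, and let $\bU$ be the set of vertices reachable from $v_0$ or from its mirror image. No edge enters or leaves $\bU$, so the projection of $u$ on $H_\bU$ is a non-zero solution. By \eqref{e:G}, Lemma~\ref{l:kappa} applies to $\bU$, and we conclude as before.
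\end{proof}

\section{Uniqueness of the invariant measure}\label{s:uniq}

In this section the noise is connected. The semigroup $\mP_t$ is Feller, since $\Phi_t$ is bounded and $\Phi_tu\ne0$ almost surely. The sublevel sets of $\Lambda$ are compact in $S$. So Proposition~\ref{p:rec} and the Krylov--Bogolyubov argument give an invariant measure $\mu$ with $\int\Lambda\,d\mu<\infty$. The main task is to prove that the top exponent is simple.

\subsection{Irreducibility and commutators}

\begin{lemma}\label{l:irr}
Let $u,\phi\ne0$. For every large enough $t$, $\langle\phi,\Phi_tu\rangle\neq0$ almost surely. Consequently $\mu(\phi^\perp)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:sb}, it suffices to show that the second moment is positive. Averaging over the noise on $[1,t-1]$ gives $\langle\Phi_{t-1,t}^*\phi,e^{-(t-2)A}\Phi_1u\rangle$. As $t\to\infty$ this converges in law to $X\cdot Y$, where $Y=\Pi_0\Phi_1u$ and $X$ is an independent copy of $\Pi_0\Phi_1^*\phi$. For $\xi\in\RR^m\setminus\{0\}$, It\^o's isometry gives
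\[
\operatorname{Var}(\xi\cdot Y)=\int_0^1\sum_{\alpha,\beta,l}\xi_\alpha^2\,\Gamma^\alpha_{\beta,l}\,\EE|\hat u_s(\beta,l)|^2\,ds>0\;,
\]
by \eqref{e:paths} and connectedness. The transposed noise is also connected, so in the same way $X$ is not almost surely zero. Hence $\EE(X\cdot Y)^2>0$. Finally, $\mu(\phi^\perp)=\int\PP(\langle\phi,\Phi_tu\rangle=0)\,\mu(du)$, which tends to $0$ by dominated convergence.
\end{proof}

A \emph{commutator of length $n$} is an operator $[Y_1,[Y_2,\dots,[Y_n,\sigma_j]\dots]]$; the $Y_i$ are its letters. The quantitative part of the next lemma is needed only in Section~\ref{s:obs}. Its scalar case is a version of the saturation argument of \cite{DN}.

\begin{lemma}\label{l:lie}
Let $m\ge2$, and let $X_0$ be $\sE_{\alpha\beta}$ or $\sE_{\alpha\alpha}-\sE_{\beta\beta}$, with $\alpha\ne\beta$. For every $l\in\ZZ^d$, the operator $X_0e_l$ is a complex linear combination of commutators of length at most $C(1+|l|)$, with letters among the $\sigma_j$. The moduli of the coefficients sum to at most $C^{1+|l|}$. If $m=1$ and \textup{(F)} holds, the same is true for $X_0=1$, provided that the letter $A$ is also allowed.
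\end{lemma}

\begin{proof}
Let $m\ge2$ and let $\mathfrak g$ be the complex Lie algebra generated by the $\sigma_j$. It contains $\sE_{\alpha\beta}e_l$ for each step $(\beta,\alpha,l)$. Taking brackets along a path with distinct indices shows that, for all $\alpha\ne\beta$, it contains $\sE_{\alpha\beta}e_k$ for some $k$. Now take a simple cycle of indices with total displacement $l$. It yields $Ze_l\in\mathfrak g$, where $Z$ has the form $\sE_{\alpha\alpha}$ for a loop and $\sE_{\alpha\alpha}-\sE_{\beta\beta}$ otherwise. In both cases $Z$ is diagonal and not scalar.

Fix $\alpha\ne\beta$. Call $l$ a \emph{shift} if some polynomial in the $\ad\sigma_j$ maps $\sE_{\alpha\beta}e_k$ to $\sE_{\alpha\beta}e_{k+l}$ for all $k$. By composition and complex conjugation, the shifts form a group. Let $Ze_l$ be as above. If $Z_{\alpha\alpha}\ne Z_{\beta\beta}$, then $\ad(Ze_l)$ shows that $l$ is a shift. Otherwise choose $\iota$ with $Z_{\iota\iota}\ne Z_{\beta\beta}$, and elements $\sE_{\iota\alpha}e_{k'}$ and $\sE_{\alpha\iota}e_{k''}$ of $\mathfrak g$. Bracketing successively with $\sE_{\iota\alpha}e_{k'}$, $Ze_l$ and $\sE_{\alpha\iota}e_{k''}$ shows that $k'+l+k''$ is a shift. Omitting the middle bracket shows that $k'+k''$ is a shift, and hence so is $l$.

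Closed paths of indices decompose into simple cycles, so by connectedness every $l\in\ZZ^d$ is a shift. Applying the polynomials for $\pm\mathbf e_1,\dots,\pm\mathbf e_d$ at most $C(1+|l|)$ times proves the claim for $\sE_{\alpha\beta}e_l$. One more bracket gives the diagonal case.

Let $m=1$. For a forced mode $l$, set $Q_l=(\ad e_l)^a(\ad e_{-l})^{a-1}A$. Each bracket with an exponential takes a finite difference of the symbol $\nu|\xi|^{2a}$, a polynomial of degree $2a$. Therefore
\[
[Q_l,e_k]=\pm\nu\,(2a)!\,|l|^{2a-2}\,(k\cdot l)\,e_{k+l}\;.
\]
So we can move from $e_k$ to $e_{k+l}$ at bounded cost whenever the integer $k\cdot l$ is non-zero. If $k\cdot\mathbf 1\ge0$, start from $\mathbf 1$ and use the moves $\mathbf e_i$ to reach $k+n\mathbf 1$, where $n=1+\max_i|k_i|$. Then make $n$ moves $-\mathbf 1$. The remaining $k$ follow by conjugation.
\end{proof}

\subsection{Simplicity of the top exponent}

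Let $\theta$ be the time-one shift of the noise. The limit $\lambda=\lim n^{-1}\log\|\Phi_n\|$ is finite by Theorem~\ref{t:lower}. We apply Ruelle's multiplicative ergodic theorem for compact operators \cite[Cor.~2.2]{Ru}, which requires only $\EE\log^+\|\Phi_1\|<\infty$. It gives constants $r\ge1$ and $\lambda'<\lambda$, and a random closed subspace $V$ of codimension $r$, such that almost surely
\begin{equation}\label{e:met}
\lim_{n\to\infty}\frac1n\log\|\Phi_nu\|=\lambda\ \text{ for all }u\notin V\;,\qquad\limsup_{n\to\infty}\frac1n\log\|\Phi_n|_V\|\le\lambda'\;.
\end{equation}
The operator norm bound follows from the pointwise one by uniform boundedness. Moreover $V(\omega)=\Phi_n^{-1}V(\theta^n\omega)$.

Let $\phi(\omega)$ be a measurable unit vector orthogonal to $V(\omega)$. Since $\phi(\theta^n\omega)$ is independent of $\Phi_n$, Lemma~\ref{l:irr} and dominated convergence give, for every $u\ne0$,
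\begin{equation}\label{e:notinV}
\PP(u\in V)\le\lim_{n\to\infty}\PP\big(\langle\phi(\theta^n\omega),\Phi_nu\rangle=0\big)=0\;.
\end{equation}

\begin{proposition}\label{p:simple}
We have $r=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: The invariance principle.} Let $Q(\omega)$ be the orthogonal projection on $V(\omega)^\perp$. Then $L(\omega)=Q(\theta\omega)\Phi_1(\omega)$ is a bijection from $V(\omega)^\perp$ to $V(\theta\omega)^\perp$, and the iterates of this cocycle are $Q(\theta^n\omega)\Phi_n$.

We claim that all its exponents equal $\lambda$. Let $\ve>0$ and $\lambda'<\lambda''<\lambda$. By \eqref{e:met} and Poincar\'e recurrence, there is a random $K$ such that for infinitely many $n$
\[
\|\Phi_{2n}u\|\le Ke^{n(\lambda+\ve)}\|Q(\theta^n\omega)\Phi_nu\|+Ke^{n\lambda''}\|\Phi_nu\|\qquad\text{for all }u\;.
\]
For $u\notin V$ the last term is negligible, and the claim follows. In particular $\EE\log|\det L|=r\lambda$ is finite, so $\log^+\|L^{-1}\|$ is integrable.

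Ledrappier's theorem \cite{Led}, \cite[Thm~7.2]{Vi} concerns cocycles of invertible matrices over a possibly non-invertible measure-preserving map, with $\log^+\|L^{\pm1}\|$ integrable and all exponents equal. It states that if $\PP(d\omega)\,m_\omega(d\xi)$ is invariant for the projective cocycle, then $L(\omega)_*m_\omega=m_{\theta\omega}$ almost surely.

We apply it to $m_\omega=Q(\omega)_*\mu$, which is well defined by Lemma~\ref{l:irr}. Invariance holds because $(\omega,[u])\mapsto(\theta\omega,[\Phi_1u])$ preserves $\PP\otimes\mu$. Since $\theta\omega$ is independent of $\Phi_1$, we obtain a deterministic projection $Q$ of rank $r$ with $(Q\Phi_1)_*\mu=Q_*\mu$ almost surely.

\emph{Step 2: An invariant set.} Suppose that $r\ge2$. For a non-zero pair $\psi=(\psi_1,\psi_2)\in H^2$, let $\mathfrak m_\psi$ be the law under $\mu$ of the point $[\langle\psi_1,u\rangle:\langle\psi_2,u\rangle]$ of the projective line. By Lemma~\ref{l:irr}, it is well defined and weakly continuous in $\psi$. Choose a linearly independent pair $\chi$ in the range of $Q$. By the same lemma, $\mathfrak m=\mathfrak m_\chi$ has no atoms. The set
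\[
\mathcal Z=\{0\}\cup\{\psi\neq0:\mathfrak m_\psi=\mathfrak m\}
\]
is a closed cone, and $\Phi_1^*\chi\in\mathcal Z$ almost surely by Step~1.

Let $g=e^{s_n\sigma_{j_n}}\cdots e^{s_1\sigma_{j_1}}$. Divide $[0,\delta]$ into $n$ equal intervals, and add the drift $ns_i/\delta$ to $B^{j_i}$ on the $i$-th one. By the Cameron--Martin theorem, the shifted flow still maps $\chi$ into $\mathcal Z$ under its adjoint. After rescaling $[0,\delta]$ to unit length, the terms $A$ and $dW$ carry factors $\delta$ and $\sqrt\delta$. So Gronwall's lemma shows that the shifted version of $\Phi_1^*\chi$ converges in probability to $g^*\Phi_1^*\chi$ as $\delta\to0$.

Hence, almost surely, $g^*\Phi_1^*\chi\in\mathcal Z$ for a countable dense set of such $g$. Fix one realisation $\psi=\Phi_1^*\chi\neq0$ with this property. Then $g^*\psi\in\mathcal Z$ for every $g$ in $\mathbf S$, the norm closure of the scalar multiples of such products.

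\emph{Step 3: Concentration.} Choose $\alpha$ with $\psi^\alpha\neq0$. We claim that there are an index $\beta$ and an even approximate identity $(K_n)$ such that $\sE_{\alpha\beta}K_n(\cdot-y)\in\mathbf S$ for all $n$ and $y$. If $m=1$, take $K_n$ proportional to $\exp(n\sum_l\cos(l\cdot x))$, where $l$ runs over finitely many forced modes that generate $\ZZ^d$. The exponent has a unique maximum, at $0$.

If $m\ge2$, take any $\beta\ne\alpha$ and let $K_n$ be the Fej\'er kernel. By Lemma~\ref{l:lie}, $X=\sE_{\alpha\beta}K_n(\cdot-y)$ lies in the real Lie algebra generated by the $\sigma_j$. By the product formulas for sums and commutators, $e^{sX}=1+sX$ lies in $\mathbf S$. Letting $s\to\infty$ gives $X\in\mathbf S$.

Write $g_{n,y}=\sE_{\alpha\beta}K_n(\cdot-y)$. Then $\langle g_{n,y}^*\psi_i,u\rangle=K_n*(\psi_i^\alpha u^\beta)(y)$ converges to $\psi_i^\alpha(y)u^\beta(y)$ in $L^1(dy\otimes\mu)$, and hence almost everywhere along a subsequence. By Lemma~\ref{l:irr}, there is a set of $y$ of positive measure on which $\psi^\alpha(y)\ne0$ and $\mu(u^\beta(y)\neq0)>0$. For almost every such $y$, the ratios have law $\mathfrak m$ for large $n$. They also converge to the constant $[\psi_1^\alpha(y):\psi_2^\alpha(y)]$ on a set of positive $\mu$-measure. So $\mathfrak m$ has an atom, a contradiction.
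\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
Since $r=1$, every $u\in S$ can be written as $\langle\phi,u\rangle\phi+w$ with $w\in V$. Therefore
\begin{equation}\label{e:contr}
\dist([\Phi_nu],[\Phi_n\phi])\le\frac{2\|\Phi_n|_V\|}{|\langle\phi,u\rangle|\,\|\Phi_n\phi\|}\;.
\end{equation}
With \eqref{e:met} and \eqref{e:notinV}, this proves both limits along integer times.

By \eqref{e:ito}, the process $\log\|u_t\|-\gamma t-M_t$ is non-increasing, so the first limit extends to real times. For the second, let $w_n$ be the component of $u'_n$ orthogonal to $u_n$. By Lemma~\ref{l:basic} and Borel--Cantelli, the solution started from $w_n$ at time $n$ has norm at most $n\|w_n\|$ on $[n,n+1]$ for all large $n$. This bounds the distance at intermediate times.

Synchronisation implies weak convergence to $\mu$, and hence uniqueness. The formula for $\lambda$ follows from \eqref{e:ito} and the ergodic theorem for the stationary solution.
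\end{proof}

\section{Proof of the spectral gap}\label{s:gap}

\subsection{Uniform weak convergence}

\begin{proof}[Proof of Proposition~\ref{p:thr}]
We prove uniform convergence whenever the noise is connected and $\bV$ has an exponent $\kappa<1$. By Lemma~\ref{l:kappa}, this covers both $a>1/2$ and (N).

For every $E$, we have $\sup_{u\in\mC_E}\PP(|\langle\phi,u\rangle|\le\eta)\to0$ as $\eta\to0$. Indeed, any sequence in $\mC_E$ has a subsequence that converges weakly to a non-zero limit, and \eqref{e:notinV} applies to that limit. By \eqref{e:contr}, $\mW(\mP_n([u],\cdot),\mu)\to0$ uniformly over $u\in\mC_E$, along integers $n$.

Let $u\in\mC_{E_0}$ and $t\in[1,2]$. Then $\|\EE u_t\|\ge e^{-2E_0}/2$, so Lemma~\ref{l:sb} bounds $\|u_t\|$ from below in probability. With Lemma~\ref{l:basic}(1), this gives $\PP(\pi_t\in\mC_E)\to1$ as $E\to\infty$, uniformly in such $u$ and $t$. So the convergence is uniform over $\mC_{E_0}$ along real times. It is then uniform over $S$, by the strong Markov property at $\tau_{E_0}$ and Proposition~\ref{p:rec}.

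Now let $a\le1/2$, and let all forced modes satisfy $|l|\le r_0$, with $r_0\ge1$. Start from $\sqrt2\cos(k\cdot x)$ in a component of viscosity $\nu_*$, and set $F=e^{t\nu_*|k|^{2a}}u_t$. Along a path of length $n$ we have $\zeta\ge\nu_*(|k|^{2a}-nr_0)$. By \eqref{e:paths}, $\EE\|F_n\|^2\le C_t^n/n!$ uniformly in $k$. Since $\|\EE F\|=1$, Lemma~\ref{l:sb} bounds $\|F\|$ from below in probability, uniformly in $k$.

On the other hand, only chaoses of order at least $(|k|-C_E)/r_0$ contribute to $\Pi_EF$. Thus $\|\Pi_E\pi_t\|\to0$ in probability as $|k|\to\infty$, for every $E$. The function $\pi\mapsto\|\Pi_E\pi\|$ is $1$-Lipschitz and tends to $1$ as $E\to\infty$, so both claims follow.
\end{proof}

\subsection{Coupling in finite time}

Fix $T\le1$ and an initial condition $u$. Let $\mA=\mD u_T$ be the Malliavin derivative, viewed as a random operator from $L^2([0,T];\ell^2)$ to $H$. Its adjoint is
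\[
(\mA^*\psi)_j(t)=\langle\phi_t,\sigma_ju_t\rangle\;,\qquad\phi_t=\Phi_{t,T}^*\psi\;.
\]

\begin{definition}
Let $N\ge1$ and $\varrho\in(0,1)$. The point $u$ is \emph{$(T,N,\varrho)$-observable} if $\|u\|\le1/\varrho$ and, with probability at least $1-e^{-2N}$, every $\psi\in H$ satisfies
\[
\|\psi\|\le1\ \text{ and }\ \|\phi_0\|\ge e^{-N}\quad\Longrightarrow\quad\|\mA^*\psi\|^2\ge\varrho\;.
\]
\end{definition}

\begin{lemma}\label{l:step}
Let $\|u-u'\|\le\ve$, and let all points of the segment $[u,u']$ be $(T,N,\varrho)$-observable. Then the laws of $u_T$ and $u_T'$ have a coupling with
\[
\PP\big(\|u_T-u'_T\|>e^{-N/2}\ve\big)\le C(\varrho^{-2}\ve+e^{-N/2})\;.
\]
\end{lemma}

\begin{proof}
We follow \cite{HM}. At an observable point $u$, and for a unit vector $v$, set
\[
\mathcal R=(\mA\mA^*+\varrho)^{-1}\;,\qquad h=\mA^*\mathcal R\Phi_Tv\;,\qquad w=\Phi_Tv-\mA h=\varrho\mathcal R\Phi_Tv\;.
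\]
For a unit vector $\chi$, the vector $\psi=\varrho\mathcal R\chi$ has $\|\psi\|\le1$ and $\|\mA^*\psi\|^2\le\varrho/4$. So on the event in the definition, $|\langle\chi,w\rangle|=|\langle\phi_0,v\rangle|\le e^{-N}$ for all such $\chi$. Since always $\|w\|\le\|\Phi_Tv\|$, the Cauchy--Schwarz inequality gives $\EE\|w\|\le Ce^{-N}$.

Next, we use the bounds $\|\mathcal R\|\le\varrho^{-1}$, $\|\mA^*\mathcal R\|\le\varrho^{-1/2}$ and $\|\mA^*\mathcal R\mA\|\le1$. They give
\[
\|h\|+\|\mD h\|_\HS\le C\varrho^{-1}\big((1+\|\mD^2u_T\|_\HS)\|\Phi_Tv\|+\|\mD\Phi_Tv\|_\HS\big)\;.
\]
The chaos components of solutions decay factorially. By hypercontractivity, a solution and its first two Malliavin derivatives are therefore bounded in $L^4$ by $C$ times the norm of the initial condition. The Skorokhod integral satisfies $\EE\delta(h)^2\le\EE\|h\|^2+\EE\|\mD h\|^2_\HS$ \cite[Sec.~1.3]{Nu}, so $\EE|\delta(h)|\le C\varrho^{-2}$. Integration by parts gives, for smooth $f$,
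\[
|\partial_v\EE f(u_T)|=|\EE[f(u_T)\delta(h)]+\EE[Df(u_T)w]|\le C\varrho^{-2}\|f\|_\infty+Ce^{-N}\|Df\|_\infty\;.
\]
Integrate along the segment and extend to bounded Lipschitz $f$ by approximation. Kantorovich duality for the metric $1\wedge(e^{N/2}\|\cdot\|/\ve)$ gives the claim.
\end{proof}

We use Lemma~\ref{l:step} with the parameters
\[
T_i=i^{-2}\;,\qquad N_i=i^q\;,\qquad\ve_i=\exp\Big(-\frac12\sum_{n<i}N_n\Big)\;,
\]
where
\[
q=\tfrac14,\quad\varrho_i=e^{-C_0N_i^3}\quad\text{under (N)}\;,\qquad q=\tfrac4{2a-1},\quad\varrho_i=e^{-N_i\log^4N_i}\quad\text{under (F)}\;.
\]
Here $C_0$ is a large constant. Since $\log(1/\ve_i)$ is of order $i^{q+1}$, in both cases
\begin{equation}\label{e:sum}
\sum_i\big(\varrho_i^{-2}\ve_i+e^{-N_i/2}\big)<\infty\;.
\end{equation}
For $c_0>0$ let $S(c_0)=\{u\in S:|\Pi_0u|\ge c_0\}$. Fix $t_0\ge1$ such that $|e^{-tA}u(x)|\ge c_0/2$ for all $u\in S(c_0)$, $x\in\TT^d$ and $t\ge t_0$. The next result is proved in Section~\ref{s:obs}.

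\begin{proposition}\label{p:obs}
Under Assumption~\ref{a:gap}, for all $c_0,\delta>0$ there are sets $\mU_i\subset H$ such that the following hold for all large $i_0$.
\begin{enumerate}
\item If $u_0\in S(c_0)$ and $(t_i)_{i\ge i_0}$ are deterministic times in $[t_0,t_0+1]$, then $\PP(u_{t_i}\in\mU_i\text{ for all }i\ge i_0)\ge1-\delta$.
\item If $i\ge i_0$, $u,u'\in\mU_i$ and $\|u-u'\|\le\ve_i$, then all points of $[u,u']$ are $(T_i,N_i,\varrho_i)$-observable.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
By Lemma~\ref{l:irr}, we can choose $c_0$ with $\mu(S(2c_0))\ge15/16$. Take $\delta=1/16$ and $i_0$ large. For $i\ge i_0$ let $t_i=t_0+\sum_{i_0\le n<i}T_n$, and let $t_\infty=\lim t_i$.

Consider $u,u'\in S(c_0)$ with $\|u-u'\|\le\ve$, and drive them with the same noise until time $t_0$. Afterwards, use the coupling of Lemma~\ref{l:step} from $t_i$ to $t_{i+1}$ for as long as both points lie in $\mU_i$ and are $\ve_i$-close. Once this fails, continue independently. Optimal couplings can be chosen measurably \cite[Cor.~5.22]{Vil}, so each marginal has the law of a solution sampled at the times $t_i$. The probability of ever failing is at most
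\[
C\ve/\ve_{i_0}+2\delta+C\sum_{i\ge i_0}\big(\varrho_i^{-2}\ve_i+e^{-N_i/2}\big)\;.
\]
By \eqref{e:sum}, this is at most $1/4$ if we choose first $i_0$ large and then $\ve\le c_0$ small. If there is no failure, the two sequences have the same limit. Since solutions are continuous in time, the laws of $u_{t_\infty}$ and $u'_{t_\infty}$ are at total variation distance at most $1/4$.

By the first part of the proof of Proposition~\ref{p:thr}, there is a $t$ with the following property. For every $[u]$, the measures $\mP_t([u],\cdot)$ and $\mu$ can be coupled so as to be $\ve$-close with probability at least $15/16$. Hence $\|\mP_{t+t_\infty}([u],\cdot)-\mu\|_\TV\le1/8+1/4$ for all $[u]$. So $\mP_{t+t_\infty}$ contracts the total variation distance by a factor $3/4$, which implies \eqref{e:gap}.
\end{proof}

\section{Observability}\label{s:obs}

It remains to prove Proposition~\ref{p:obs}. We write $T=T_i$ and $N=N_i$, and assume throughout that $i$ is large.

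\subsection{Non-degenerate noise}

Assume (N), so that $T=N^{-8}$. Set $\eta=e^{-N^3}$ and
\[
\mU_i=\big\{u:\ \|(1+A)^{1/4}u\|\le e^N,\ \ |\{x:|u(x)|\le2\eta\}|\le e^{-N^{4/3}}\big\}\;.
\]

\emph{The first property.} Let $t\in[t_0,t_0+1]$. By Lemma~\ref{l:basic}, the first condition fails for $u_t$ with probability at most $Ce^{-2N}$. For the second, note that $\int\tn{u_t(x)}^2dx\le C$ and $|\EE u_t(x)|\ge c_0/2$. Outside a set of $x$ of measure $Ce^{-2s}$, Lemma~\ref{l:sb} therefore applies to $u_t(x)$ with $D=s+C$. Taking $s=cN^{3/2}$ with $c$ small gives
\[
\EE\,|\{x:|u_t(x)|\le2\eta\}|\le Ce^{-cN^{3/2}}\;.
\]
By Markov's inequality, both failure probabilities are summable in $i$.

\emph{The second property.} A point $u$ of the segment satisfies $\|(1+A)^{1/4}u\|\le e^N$. By Chebyshev's inequality, the complement of $G=\{|u|>\eta\}$ has measure at most $2e^{-N^{4/3}}$. Let $t_*=\eta^{16}$. By Lemma~\ref{l:basic} and Markov's inequality, with probability at least $1-e^{-2N}$,
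\begin{equation}\label{e:Nev}
\|(1+A)^{1/4}\Phi_T^*\|_\HS\le e^{2N}\;,\qquad\frac1{t_*}\int_0^{t_*}\big(\|(\Phi_t^*-1)\Phi_{t,T}^*\|_\HS^2+\|u_t-u\|^2\big)\,dt\le\eta^7\;.
\end{equation}

On this event let $\|\psi\|\le1$ and $\|\phi_0\|\ge e^{-N}$. For $E=e^{16N}$, the function $f=\Pi_E\phi_0$ satisfies $\|f\|\ge\|\phi_0\|/2$ and $\|f\|_\infty\le e^{CN}\|f\|$. Hence
\[
\int_G|\phi_0||f|\ge\|f\|^2-\|\phi_0\|\,\|f\|_\infty|G^c|^{1/2}\ge\tfrac12\|f\|^2\;,\qquad\text{so that}\qquad\int|\phi_0||u|\ge\eta e^{-CN}\ge\eta^2\;.
\]
By the regularity of $\phi_0$ and $u$, the matrix field $\phi_0\otimes u$ is within $\eta^3$ in $L^1$ of a trigonometric polynomial of degree $\eta^{-C}$. Let $X$ be the de la Vall\'ee Poussin mean, of that order, of $\phi_0\otimes u/(|\phi_0||u|)$. Then $\|X\|_\infty\le3^d$ and $\langle\phi_0,Xu\rangle\ge\eta^2/2$.

By \eqref{e:Nev}, $\langle\phi_t,Xu_t\rangle\ge\eta^2/4$ for at least half of the times $t\le t_*$. By (N), $X=\sum_jc_j\sigma_j$ with $\sum_jc_j^2\le\eta^{-C}$. The Cauchy--Schwarz inequality now gives $\|\mA^*\psi\|^2\ge\eta^{C_0}$ for a suitable $C_0$, as required.

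\subsection{Finitely many modes}

Assume (F), so that $T^{-1/(2a-1)}=\sqrt N$. For all $i$ we take
\[
\mU_i=\{u:\|e^{|\nabla|}u\|\le K,\ \|u\|\ge1/K\}\;.
\]
The first property holds for large $K$. The upper bound comes from Lemma~\ref{l:basic}(2). For the lower bound, apply Lemma~\ref{l:sb} to $u_{t_0+1}$ and use that $\log\|u_t\|-\gamma t-M_t$ is non-increasing.

For the second property, fix a point $u$ of the segment. It satisfies $\|e^{|\nabla|}u\|\le K$ and $\|u\|\ge1/(2K)$. From now on constants may depend on $K$. Since $\nabla u$ is bounded, $|u|\ge1/(4K)$ on a cube $\mathbf Q$ whose side depends only on $K$. Tur\'an's inequality \cite{Na}, applied in each variable, gives a constant $C_1$ such that
\begin{equation}\label{e:turan}
\|f\|\le e^{C_1N}\|f\|_{L^2(\mathbf Q)}\qquad\text{for all }f\in P_NH\;.
\end{equation}
With $n_0$ a large constant, we set
\[
b=C_1+6\;,\qquad R=N\log^4N\;,\qquad t_*=R^{-n_0}\le T/2\;,\qquad L=\lceil R^{2d+2}\rceil\;,\qquad h=t_*/L\;.
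\]
The \emph{grid} is $\{0,h,\dots,Lh\}$. Let $\mathfrak t$ be the Lebesgue measure on $[0,t_*]$ plus a unit mass at each grid point.

The difficulty is that $\phi_t$ is not adapted. We therefore approximate it by the solution of a finite-dimensional equation run forwards in time, and treat all initial values of that equation at once.

\medskip
\emph{Step 1: Galerkin approximation.} Let $\tilde\sigma_j=P_R\sigma_jP_R$, and let $J_t$ be the flow on $P_RH$ given by $dJ=-AJ\,dt+\sum_j\tilde\sigma_jJ\,dB^j$. Outside an event of probability $Ce^{-3N}$,
\begin{gather}
\sup_{t\le t_*}\|J_t-1\|\le R^{-d}\;,\label{e:g1}\\
\int\big(\|e^{b|\nabla|}\Phi_{t,T}^*\|^2_\HS+\|e^{|\nabla|}u_t\|^2\big)\,\mathfrak t(dt)\le e^{4N}\;,\label{e:g2}\\
\int\big(\|(\Phi_t^*-J_t^*P_R)\Phi^*_{t,T}\|_\HS^2+\|u_t-J_tP_Ru\|^2\big)\,\mathfrak t(dt)\le e^{-R}\;.\label{e:g3}
\end{gather}
For \eqref{e:g1}, stop when $\|J\|=2$. Each of the $CR^{2d}$ entries of $J$ then has drift at most $CR^{2a}$ and bounded diffusion coefficient. The exponential martingale inequality applies if $n_0$ is large. The expectation of the integral in \eqref{e:g2} is at most $CLe^{C\sqrt N}$, by Lemma~\ref{l:basic}(2).

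For \eqref{e:g3}, note that $P_R\Phi_tv-J_tP_Rv$ solves the Galerkin equation from zero, with the forcing $\sum_jP_R\sigma_j(1-P_R)\Phi_tv\,dB^j$. Hence
\[
\EE\|(\Phi_t-J_tP_R)v\|^2\le Ce^{-2R}\|e^{|\nabla|}v\|^2\;.
\]
The same bound holds for the adjoints, by time reversal. Since $\Phi_{t,T}$ is independent of $(\Phi_t,J_t)$, the expectation of the integral in \eqref{e:g3} is at most $CLe^{C\sqrt N-2R}$.

On this event let $\|\psi\|\le1$ and $\|\phi_0\|\ge e^{-N}$. Define $\bar u_t=J_tP_Ru$ and $\bar\phi_t=(J_t^*)^{-1}P_R\phi_0$. Since $\phi_0=\Phi_t^*\phi_t$, we have $J_t^*(\bar\phi_t-P_R\phi_t)=P_R(\Phi_t^*-J_t^*P_R)\phi_t$. Therefore
\begin{equation}\label{e:close}
\int\big(\|\phi_t-\bar\phi_t\|^2+\|u_t-\bar u_t\|^2\big)\,\mathfrak t(dt)\le Ce^{-R}\;.
\end{equation}
Let $\Xi_t$ be the rank one operator $v\mapsto\langle\bar\phi_t,v\rangle\bar u_t$, so that $\tr(X\Xi_t)=\langle\bar\phi_t,X\bar u_t\rangle$. It equals $J_t\Xi_0J_t^{-1}$, and this expression solves
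\begin{equation}\label{e:Xi}
d\Xi=S_0\Xi\,dt+\sum_{j\ge1}S_j\Xi\,dB^j\;,\qquad S_j=\ad\tilde\sigma_j\;,\quad S_0=-\ad\tilde A+\frac12\sum_{j\ge1}S_j^2\;,
\end{equation}
where $\tilde A=AP_R+\frac12\sum_j\tilde\sigma_j^2$. We may assume that $h\|S_0\|\le1/R$.

\medskip
\emph{Step 2: Visibility.} Call a matrix $\Xi$ \emph{visible} if $\|\Xi\|_\HS\le e^{3N}$ and
\[
|\tr(\tilde\sigma_j\,\mathbb W\,\Xi)|\ge e^{-C_2N}
\]
for some $j$ and some product $\mathbb W$ of at most $C_2N$ of the operators $S_0,S_1,\dots$. We show that for a suitable constant $C_2$, the matrix $\Xi_t$ is visible at every grid time, with a factor $2$ to spare in both inequalities.

The norm bound follows from \eqref{e:g1} and \eqref{e:g2}. By \eqref{e:g2} and \eqref{e:close}, at grid times and for all $n$,
\begin{equation}\label{e:tails}
\|(1-P_n)\bar\phi_t\|\le e^{2N-bn}+Ce^{-R/2}\;,\qquad\|(1-P_n)\bar u_t\|\le e^{2N-n}+Ce^{-R/2}\;.
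\end{equation}
By \eqref{e:g1}, $\|\bar\phi_t\|\ge e^{-N}/2$, and $|\bar u_t|\ge1/(8K)$ on $\mathbf Q$. Let $n=(C_1+9)N$, $f=P_n\bar\phi_t$ and $w=P_n\bar u_t$. Applying \eqref{e:turan} to $P_N\bar\phi_t$ and using \eqref{e:tails}, we get
\[
\|f\|_{L^2(\mathbf Q)}\ge e^{-(C_1+2)N}\;,\qquad|w|\ge1/(16K)\ \text{ on }\mathbf Q\;.
\]
If $m\ge2$, the traceless part of $f\otimes w$ has pointwise norm at least $|f||w|/\sqrt2$. If $m=1$, we use the product $fw$ itself. In both cases we have a trigonometric polynomial of degree at most $2n$, with $L^2$ norm at least $e^{-(C_1+3)N}$. So there is $X=X_0e_l$ as in Lemma~\ref{l:lie}, with $|l|\le2n$, such that $|\langle f,Xw\rangle|\ge e^{-(C_1+4)N}$. By \eqref{e:tails}, this persists up to a factor $2$ if $f$ and $w$ are replaced by $P_{R/2}\bar\phi_t$ and $P_{R/2}\bar u_t$.

By Lemma~\ref{l:lie}, some commutator of length at most $CN$ then has a matrix element of modulus at least $e^{-CN}$ between these two vectors. The letter $A$ occurs only if $m=1$. In that case $\sum_j\sigma_j^2$ is a constant, so we may replace $A$ by $A+\frac12\sum_j\sigma_j^2$. A product of $CN$ letters moves frequencies by much less than $R/2$. We may therefore replace all letters by $\tilde\sigma_j$ and $\tilde A$ without changing the matrix element. The resulting operator has norm at most $R^{CN}$, so by \eqref{e:tails} removing the projections $P_{R/2}$ costs at most $R^{CN}e^{-R/3}$, which is negligible.

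Finally, move the brackets onto $\Xi_t$ using $\tr([Y,X]\Xi)=-\tr(X[Y,\Xi])$, and substitute $\ad\tilde A=-S_0+\frac12\sum_jS_j^2$. This produces at most $C^N$ terms of the required form, and proves the claim.

\medskip
\emph{Step 3: One trial.} Start \eqref{e:Xi} from a deterministic visible matrix $\Xi$. Let $F=(\tr(\tilde\sigma_j\Xi_t))_{j\ge1,\,t\le h}$, viewed as an element of $L^2([0,h];\ell^2)$. We claim that
\begin{equation}\label{e:trial}
\PP(\|F\|\ge\varrho_*)\ge1/2\;,\qquad\varrho_*=e^{-N\log^3N}\;.
\end{equation}
The chaos expansion of \eqref{e:Xi} gives $\tn F\le e^{4N}$. For a lower bound, write the product in the definition of visibility as $S_0^{\iota_n}S_{j_n}\cdots S_{j_1}S_0^{\iota_0}$, with $j_1,\dots,j_n\ge1$. Keeping one component of the $n$-th chaos and writing $h'=h/(n+1)$, we get
\[
\EE\|F\|^2\ge(h')^{n+1}\int_{[0,1]^{n+1}}k(y)^2\,dy\;,\qquad k(y)=\tr\big(\tilde\sigma_je^{h'y_nS_0}S_{j_n}\cdots S_{j_1}e^{h'y_0S_0}\Xi\big)\;.
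\]
The Taylor coefficient of $y^\iota$ in $k$ has modulus at least $R^{-C_3N}$, for some $C_3\ge C_2$. Since $h\|S_0\|\le1/R$, the terms of total degree larger than $Q$ sum to at most $e^{CN}R^{-Q}$ on the cube.

The coefficients of a polynomial of degree $Q$ in $n+1$ variables are bounded by $C^{Q+n}$ times its $L^2$ norm on $[0,1]^{n+1}$. To see this, expand it in the at most $2^{Q+n+1}$ relevant products of Legendre polynomials; each has coefficients bounded by $C^Q$. Taking $Q=\lceil2C_3N\rceil$, we conclude that $\|F\|_{L^2}\ge R^{-CN}$. Lemma~\ref{l:sb}, with $D=CN\log R$ and $s=\log D$, now gives $\|F\|\ge e^{-CN\log^2N}$ with probability at least $1/2$. This proves \eqref{e:trial}.

\medskip
\emph{Step 4: All initial values.} Choose an $e^{-R}$-net of the ball $\{\|\Xi\|_\HS\le e^{3N}\}$ with at most $\exp(CR^{2d+1})$ points. For a point $\Xi'$ of the net, consider the event that $\Xi'_t=J_t\Xi'J_t^{-1}$ is visible at all grid times while
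\[
\sum_j\int_0^{t_*}\tr(\tilde\sigma_j\Xi'_t)^2\,dt<\varrho_*^2\;.
\]
By \eqref{e:trial} and the Markov property, it has probability at most $2^{-L}$. By the choice of $L$, outside an event of probability $e^{-R}$ this happens for no point of the net.

Return to the matrix $\Xi_0$ built from $\psi$, and let $\Xi'$ be the nearest point of the net. By \eqref{e:g1}, $\|\Xi_t-\Xi'_t\|_\HS\le4e^{-R}$ for $t\le t_*$. The products $\mathbb W$ have norm at most $R^{CN}$, so by Step~2 the matrix $\Xi_t'$ is visible at all grid times. Hence $t\mapsto(\langle\bar\phi_t,\sigma_j\bar u_t\rangle)_j$ has norm at least $\varrho_*/2$ in $L^2(0,t_*)$.

This function is bounded by $e^{4N}$, so its $L^1$ norm is at least $\varrho_*^3$. By \eqref{e:close} and the Cauchy--Schwarz inequality, it differs from $\mA^*\psi$ by at most $e^{-R/3}$ in $L^1(0,t_*)$. Therefore
\[
\|\mA^*\psi\|^2\ge\varrho_*^6/4\ge e^{-R}=\varrho_i\;.
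\]
The exceptional events do not depend on $\psi$, and their total probability is at most $e^{-2N}$. This completes the proof of Proposition~\ref{p:obs}.\qed

\section{Basic properties of the flow}\label{s:basic}

The equation is linear with bounded noise coefficients. It has a unique solution that is continuous in $H$, obeys It\^o's formula for $\|u\|^2$, and is given by the chaos expansion
\begin{equation}\label{e:chaos}
u_t=\sum_{n\ge0}\sum_{j_1,\dots,j_n}\int_{0<t_1<\dots<t_n<t}e^{-(t-t_n)A}\sigma_{j_n}\cdots\sigma_{j_1}e^{-t_1A}u_0\,dB^{j_1}_{t_1}\cdots dB^{j_n}_{t_n}\;.
\end{equation}
Formula \eqref{e:paths} follows from It\^o's isometry and the identity
\[
\sum_j|\widehat{\sigma_ju}(\alpha,k)|^2=\sum_{\beta,l}\Gamma^\alpha_{\beta,l}|\hat u(\beta,k-l)|^2\;.
\]
Reversing time in \eqref{e:chaos} shows that $\Phi_t^*$ has the law of the flow for the transposed noise.

Since $\EE u_t=e^{-tA}u_0\neq0$, Lemma~\ref{l:sb} gives $\PP(u_t=0)=0$ for each $t$. As $0$ is absorbing, almost surely $u_t\ne0$ for all $t$.

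\begin{lemma}\label{l:basic}
The following hold for $0<t\le2$, and also for the adjoint flow.
\begin{enumerate}
\item We have $\EE\sup_{s\le2}\|u_s\|^2\le C\|u_0\|^2$, as well as
\begin{gather*}
\EE\|(1+A)^{1/4}u_t\|^2\le Ct^{-1/2}\|u_0\|^2\;,\qquad\EE\|u_t-u_0\|^2\le Ct^{1/2}\|(1+A)^{1/4}u_0\|^2\;,\\
\EE\|(1+A)^{1/4}\Phi_t\|^2_\HS\le Ct^{-C}\;.
\end{gather*}
\item If there are finitely many modes and $a>1/2$, then for every $b>0$
\[
\EE\|e^{b|\nabla|}\Phi_t\|_\HS^2\le\exp\big(C_bt^{-1/(2a-1)}\big)\;,\qquad\EE\sup_{s\le2}\|e^{|\nabla|}u_s\|^2\le C\|e^{|\nabla|}u_0\|^2\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum bounds follow from It\^o's formula and the Burkholder--Davis--Gundy inequality. For the second of them, note that finitely many $\sigma_j$ are involved and each is bounded for the norm $\|e^{|\nabla|}\cdot\|$. The next two bounds follow from the mild formulation, together with $\|(1+A)^{1/4}e^{-sA}\|^2\le Cs^{-1/2}$ and $\|(e^{-tA}-1)u\|^2\le t^{1/2}\|A^{1/4}u\|^2$.

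For the Hilbert--Schmidt norms, sum \eqref{e:paths} over $v$ and $v'$. By Jensen's inequality, along a path with frequencies $k_0,\dots,k_n$,
\[
e^{-2\sum_is_i\zeta(v_i)}\le\sum_i\frac{s_i}t\,e^{-2t\nu_*|k_i|^{2a}}\;.
\]
Sum first over $k_0$ with the steps fixed, and then over the steps. This gives
\[
\EE\|\Phi_t\|_\HS^2\le me^{\gamma t}\sum_ke^{-2t\nu_*|k|^{2a}}\le Ct^{-d/2a}\;.
\]
In particular $\Phi_t$ is defined as a Hilbert--Schmidt operator by its values on a basis. Writing $\Phi_t=\Phi_{t/2,t}\Phi_{t/2}$ and using independence completes the proof of (1).

If all forced modes satisfy $|l|\le r_0$, then $|k_n|\le|k_i|+nr_0$ for every $i$. The same computation gives
\[
\EE\|e^{b|\nabla|}\Phi_t\|_\HS^2\le m\exp(\gamma te^{2br_0})\sum_ke^{2b|k|-2t\nu_*|k|^{2a}}\;.
\]
The claim follows because $3b|k|-2t\nu_*|k|^{2a}\le C_bt^{-1/(2a-1)}$.
\end{proof}

\end{document}
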